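# Dissipative Droplets and Nonlinear Spin-Wave Modes in Spin-Torque Nanocontacts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence of localized precessing solutions of the planar Landau–Lifshitz–Slonczewski equation with a circular nanocontact. For every positive damping, such solutions exist at every current above the linear threshold. For weak damping we construct the dissipative droplet solitons predicted by Hoefer, Silva, and Keller, and justify their formula for the sustaining current. For arbitrary damping and strong current we construct asymptotically stable droplets, as well as dynamical skyrmions of every winding number. Their frequency decays like the inverse square root of the current.

**Key words.** Landau–Lifshitz–Slonczewski equation, droplet solitons, global bifurcation, orbital stability.

**AMS subject classifications.** 35Q60, 35B32, 35B35, 82D40

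## 1. Introduction

This paper gives an existence theory for the localized oscillations that a spin-polarized current sustains in a thin ferromagnetic film.

### 1.1. Literature review

A current injected through a small contact exerts a torque that can compensate magnetic damping, and the magnetization then precesses at a microwave frequency. When the applied field and the spin polarization are perpendicular to the film, the standard model for $m(t,\cdot):\mathbb R^2\to S^2$ is

$$
\begin{aligned}
&\partial_t m=-m\times \mathbf h-\alpha\, m\times(m\times \mathbf h)+\sigma g\, m\times(m\times e_3),\\
&\mathbf h=\Delta m+(h+\kappa m_3)e_3,\qquad g=\frac{V(|x|)}{1+\nu m_3};
\end{aligned}\tag{1.1}
$$

see [9, Section II]. Here $\alpha>0$ is the damping, $\sigma\ge0$ the current, $h$ the applied field, $\kappa$ the anisotropy, and $\nu$ the spin-torque asymmetry. The function $V$ is the indicator of $[0,\rho]$, where $\rho$ is the radius of the contact.

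Slonczewski [19] linearized at the uniform state $m\equiv e_3$ and computed the threshold current for the emission of spin waves. For $\kappa<0$, Hoefer, Ablowitz, Ilan, Pufall, and Silva [8] followed this mode into the nonlinear regime by formal expansions and simulations. They observed that the frequency eventually decreases, once the current reverses the magnetization under the contact.

For $\kappa>0$ and $\alpha=\sigma=0$, Ivanov and Kosevich [10] found a family of precessing solitons, the *conservative droplets*. Hoefer, Silva, and Keller [9] predicted that these survive as *dissipative droplets* when $\sigma=O(\alpha)$ and $\alpha\ll1$. They derived the sustaining current from a first-order solvability condition. Dissipative droplets were then observed experimentally [15] and studied by modulation theory [2]; see the survey [13]. Their topologically nontrivial counterparts, the *dynamical skyrmions*, were found in simulations [20].

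The closest rigorous results concern different settings. Gustafson and Shatah [6] treat precessing topological solitons without damping or current. Melcher and Rademacher [14] treat wave trains and coherent structures in one dimension under a spatially uniform current. To our knowledge, no existence proof for a localized precessing solution of (1.1) with $\alpha,\sigma>0$ has been given. The profile equation is not variational, the frequency is unknown, and the phase depends on the radius.

### 1.2. Main results

Throughout we assume

**(A)** $\ \rho>0$, $\ |\nu|<1$, $\ h\ge0$, and $\ \gamma:=h+\kappa>0$.

This includes the easy-axis films of [9] and the perpendicularly saturated easy-plane films of [8, 19].

Let $\mathcal R(\theta)$ be the rotation by $\theta$ about $e_3$. In polar coordinates we seek solutions

$$
m(t,r,\varphi)=\mathcal R(\Omega t+N\varphi)\,M(r),\qquad N\in\mathbb N_0,\quad \Omega\neq0. \tag{1.2}
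$$

We call such a solution a *localized precessing state* of winding number $N$ if it is nonconstant, Lipschitz and locally $H^2$ in space, and $m-e_3$ and $\nabla m$ decay exponentially. A *droplet* is such a state with $N=0$ and $M_3(0)<0$.

In terms of $m_1+im_2$, the linearization of (1.1) at $e_3$ is

$$
L_\sigma=(\alpha-i)(\Delta-\gamma)+\frac{\sigma V}{1+\nu}.
$$

A pair $(\sigma,\Omega)\in[0,\infty)\times\mathbb R$ is a *threshold* if $i\Omega$ is an eigenvalue of $L_\sigma$ on radial $L^2$-functions.

**Theorem 1.1 (all currents above threshold).** *Let $\alpha>0$.*

*(i) The thresholds form a sequence $(\sigma_n,\Omega_n)$ with $0<\sigma_1\le\sigma_2\le\dots\to\infty$. The operator $L_\sigma$ has a radial eigenfunction with an eigenvalue of positive real part if and only if $\sigma>\sigma_1$.*

*(ii) For each $n$ there is a connected set $\mathcal C_n\subset\mathbb R^2\times C_b([0,\infty),S^2)$ of localized precessing states $(\sigma,\Omega,M)$ with $N=0$. Its closure contains $(\sigma_n,\Omega_n,e_3)$, and its projection to the $\sigma$-axis contains $(\sigma_n,\infty)$.*

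*In particular, (1.1) has a localized precessing state for every $\sigma>\sigma_1$.*

For $0<\omega_0<\kappa$, the conservative droplet is the decreasing solution $\Theta_0:[0,\infty)\to(0,\pi)$ of

$$
\Theta''+\frac{\Theta'}r=\sin\Theta\,(\kappa\cos\Theta-\omega_0),\qquad \Theta'(0)=0,\quad\Theta(\infty)=0. \tag{1.3}
$$

**Theorem 1.2 (weak damping).** *Let $0<\omega_0<\kappa$. For all sufficiently small $\alpha>0$ the following hold.*

*(i) There is a localized precessing state with $N=0$ and $\Omega=(1+\alpha^2)(h+\omega_0)$, at a current*

$$
\sigma=\alpha\,(h+\omega_0)\,\frac{\int_0^\infty\sin^2\Theta_0\;r\,dr}{\int_0^\rho\frac{\sin^2\Theta_0}{1+\nu\cos\Theta_0}\,r\,dr}+O(\alpha^2). \tag{1.4}
$$

*Its profile converges uniformly to $(\sin\Theta_0,0,\cos\Theta_0)$ as $\alpha\to0$. It is a droplet if $\omega_0\le\kappa/2$.*

*(ii) At this current, the spectrum of $L_\sigma$ on $L^2(\mathbb R^2)$ lies in the open left half-plane.*

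For $h=0$, the leading term of (1.4) is formula (18) of [9]. Part (ii) shows that these states coexist with a linearly stable uniform state.

At strong current the limiting object is a wall pinned at the edge of the contact. It is the decreasing solution $\Theta_*$ of

$$
\Theta''+\frac{\Theta'}r=\sin\Theta\Big(h+\kappa\cos\Theta+\frac{N^2}{r^2}\cos\Theta\Big),\qquad \Theta(\rho)=\pi,\quad\Theta(\infty)=0. \tag{1.5}
$$

Lemma 4.3 shows that $\Theta_*$ exists and is unique.

**Theorem 1.3 (strong current).** *Let $\alpha>0$ and $N\in\mathbb N_0$. For all sufficiently large $\sigma$ there is a localized precessing state of winding number $N$ with the following properties.*

*(i) We have $M_3\le-1+C/\sigma$ on $[0,\rho]$, and $M\to(\sin\Theta_*,0,\cos\Theta_*)$ uniformly on $[\rho,\infty)$ as $\sigma\to\infty$. The topological degree of $m(t,\cdot)$ has absolute value $N$.*

*(ii) As $\sigma\to\infty$,*

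$$
\Omega=\big(1+o(1)\big)\,\frac{1+\alpha^2}{\alpha}\;\frac{\rho\,\Theta_*'(\rho)^2}{\int_\rho^\infty\sin^2\Theta_*\;r\,dr}\;\sqrt{\frac{(1-\nu)(\sqrt{1+\alpha^2}-\alpha)}{2\sigma}}. \tag{1.6}
$$

*(iii) For $N=0$ the state is orbitally asymptotically stable. More precisely, every $S^2$-valued initial value sufficiently $H^2$-close to $M(|x|)$ yields a global solution that stays close to the orbit in $H^1\cap L^\infty$. In this norm, $m(t)-\mathcal R(\Omega t+\theta)M\to0$ exponentially for some $\theta\in\mathbb R$.*

No symmetry is imposed on the perturbations in (iii). Formula (1.6) gives a rate for a red shift of the kind seen numerically in [8].

### 1.3. Idea of proof

We treat the frequency as an unknown that compensates the rotational symmetry, and control it by an integral relation with the parameters. This device was used for Ginzburg–Landau spiral waves by Kopell and Howard [11] and by Dai [4]. For degree methods in that problem, see [5]. We write the profile equation in a parallel frame, as in [3, 7], so that it is regular at both poles of $S^2$.

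*Step 1: global bifurcation analysis.* Shooting inward from infinity reduces the problem to one complex equation in three real variables. An inequality between the arguments of Bessel quotients shows that all thresholds have the same index. A Pohozaev identity keeps solutions localized while the current is bounded. Rabinowitz's degree argument [18] then forces each branch to reach arbitrarily large currents.

*Step 2: perturbation arguments.* For weak damping we continue the nondegenerate conservative droplet. For strong current we show that the pinned wall is nondegenerate and match it to a boundary layer inside the contact.

*Step 3: determination of stability.* At strong current, a possible unstable eigenfunction is expelled from the contact. It converges to an eigenfunction of an exterior Dirichlet problem, whose spectrum we control by positive solutions.

Section 2 sets up the profile equation. Sections 3, 4, and 5 carry out the three steps, and Section 6 lists what remains open.

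## 2. Preparation

Put $s=\sigma/(1+\alpha^2)$ and $\omega=\Omega/(1+\alpha^2)$. Let $J=m\times$ be the complex structure on the tangent plane of $S^2$ at $m$, and let $\mathbf z=m_3m-e_3$. Then (1.1) reads

$$
\partial_tm=(\alpha-J)\big(\Delta m+|\nabla m|^2m-(h+\kappa m_3)\mathbf z\big)+\sigma g\,\mathbf z. \tag{2.1}
$$

For (1.2) we have $\partial_tm=\Omega J\mathbf z$.

Choose a unit tangent field $e(r)$ that is parallel along $M(r)$. The frame $(e,Je)$ identifies tangent vectors with complex numbers, and $J$ with $i$. Let $z$ and $p$ be the coordinates of $\mathbf z$ and $M'$, and put $q=rp$. Then $|z|^2+M_3^2=1$, and (2.1) becomes

$$
z'=M_3\,p,\qquad M_3'=-\operatorname{Re}(\bar zp),\qquad q'=r\Big(D+\frac{N^2M_3}{r^2}\Big)z, \tag{2.2}
$$

where

$$
D=h+\kappa M_3+(\alpha+i)(i\omega-sg).
$$

Conversely, take a solution of (2.2) with $(z,M_3,p)\to(0,1,0)$ exponentially. Solve the frame equations

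$$
M'=(\operatorname{Re}p)\,e+(\operatorname{Im}p)\,Je,\qquad e'=-(\operatorname{Re}p)M,\qquad (Je)'=-(\operatorname{Im}p)M
$$

with $(e,Je,M)\to(e_1,e_2,e_3)$ at infinity. The coordinates of $e_3$ in this frame are $(-\operatorname{Re}z,-\operatorname{Im}z,M_3)$, because both triples solve the same linear system and have the same limit. Hence we recover a solution of (1.1) for $r>0$.

Solutions of (2.2) extend to all $r>0$, since $(z,M_3)$ stays on the unit sphere. Define

$$
\lambda^2=\gamma+i(\alpha+i)\omega,\qquad\operatorname{Re}\lambda>0.
$$

In this section $(\alpha,\omega,s)$ ranges over all real triples with $\lambda^2\notin(-\infty,0]$. For $\alpha>0$ this allows every $\omega\in\mathbb R$. We write $J_N,I_N,K_N$ for the Bessel functions and set $K(r)=K_N(\lambda r)$.

**Lemma 2.1 (decaying solutions).**

*(i) For each $A\in\mathbb C$ there is a unique solution of (2.2) with $M_3\to1$ and*

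$$
(z,p)=A\,(K,K')+O(e^{-2r\operatorname{Re}\lambda})\qquad\text{as }r\to\infty.
$$

*It depends smoothly on $(A,\alpha,\omega,s)$. The error estimate is locally uniform and also holds for derivatives in these parameters.*

*(ii) For parameters in a compact set there is a $\delta>0$ with the following property. If a solution satisfies $M_3>0$ and $|z|+|p|\le\delta$ on $[R,\infty)$, where $R\ge\rho$, then it is one of the solutions in (i), and $|A|\le C(R)$.*

*Proof.* For $r>\rho$ and $M_3>0$, the pair $X=(z,p)$ solves the modified Bessel system with a smooth remainder $\mathcal N(r,X)=O(|X|^3)$. Let $\ell=\operatorname{Re}\lambda$. The Bessel propagator satisfies $|\Phi(r,t)|\le C(t/r)^{1/2}e^{\ell(t-r)}$ for $t\ge r\ge\rho$.

Work locally in the parameters and fix $\ell_1\in(2\ell/3,\ell)$. For large $R$, the right side of

$$
X(r)=A\,(K,K')(r)-\int_r^\infty\Phi(r,t)\,\mathcal N(t,X(t))\,dt
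$$

is a contraction on a ball for the norm $\sup_{r\ge R}e^{\ell_1r}|X(r)|$. It depends smoothly on the parameters. The integral and its parameter derivatives are $O(e^{-3\ell_1r})$. This proves (i).

The Bessel system has an exponential dichotomy on $[\rho,\infty)$ with any rate below $\ell$. For small $\delta$, the stable manifold estimate therefore gives $|X(r)|\le C\delta e^{-\ell_1(r-R)}$ in the situation of (ii). Then $X+\int_r^\infty\Phi\mathcal N\,dt$ is a decaying solution of the linear system, so it equals $A(K,K')$ for some $A$. Evaluation at $r=R$ bounds $A$. ∎

Multiplying $A$ by $e^{i\theta}$ multiplies $(z,p)$ by $e^{i\theta}$. From now on we take $A$ real. We introduce the flux, the potential, and the energy,

$$
j=-\operatorname{Im}(\bar zq),\qquad W_\omega=(1-M_3)\Big(h-\omega+\frac\kappa2(1+M_3)\Big),\qquad E=\frac{|p|^2}2-W_\omega .
$$

Since $h\ge h(1+M_3)/2$, assumption (A) gives

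$$
2W_0\ge\gamma|z|^2. \tag{2.3}
$$

**Lemma 2.2 (balance laws).** *The solutions of Lemma 2.1 satisfy*

$$
j(r)=\int_r^\infty(\alpha\omega-sg)\,|z|^2\,t\,dt. \tag{2.4}
$$

*If $N=0$, then on any interval where $sV=0$, every solution of (2.2) satisfies*

$$
E'=-\frac{|p|^2+\alpha\omega j}{r},\qquad (r^2E)'=-2rW_\omega-\alpha\omega\,rj. \tag{2.5}
$$

*Proof.* By (2.2), $j'=-r|z|^2\operatorname{Im}D$, which gives (2.4). If $N=0$ and $sV=0$, then

$$
\Big(\frac{|p|^2}2\Big)'=-\frac{|p|^2}r+\operatorname{Re}(\bar pDz)=-\frac{|p|^2}r-(h+\kappa M_3-\omega)M_3'-\frac{\alpha\omega j}r .
$$

The middle term on the right is $(W_\omega)'$. Both identities in (2.5) follow. ∎

**Lemma 2.3 (shooting function).** *Let $N=0$. The limit $F(A,\alpha,\omega,s)=\lim_{r\searrow0}q(r)$ exists, is smooth, and is odd in $A$. A zero of $F$ with $A\neq0$ and $\omega\ne0$ yields a localized precessing state. On the zero set of $F$, the profile depends continuously on the parameters in the uniform norm.*

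*Proof.* The limit exists because $|q'|\le Cr$. The vector $n=(z,M_3)\in\mathbb R^3$ solves $n'=r^{-1}S(q)n$, where $S(q)$ is skew-symmetric and linear in $q$.

Put $l(r)=1+\log(\rho/r)$. We claim that on $(0,\rho]$ every parameter derivative of $q$ is bounded, and every parameter derivative of $n$ is bounded by a power of $l$. Let $\partial$ be such a derivative, and assume the claim for lower orders. By skew-symmetry, for some $k$,

$$
\Big|\frac d{dr}|\partial n|\Big|\le\frac{|\partial q|+Cl^k}{r},\qquad|(\partial q)'|\le Cr\,(|\partial n|+l^k).
$$

The first inequality gives $|\partial n(r)|\le l(r)\big(\sup_{[r,\rho]}|\partial q|+Cl(r)^k\big)$. Since $r\,l^{k+1}$ is integrable, the second inequality and Gronwall's lemma bound $\partial q$. This proves the claim. It also shows that $\partial q(r)$ converges locally uniformly as $r\searrow0$, so $F$ is smooth. Oddness follows from the rotational symmetry.

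If $F=0$, then $|p|\le Cr$ and $|p'|\le C$ near zero. Hence $M(|x|)$ is of class $W^{2,\infty}$ and solves the equation on all of $\mathbb R^2$. The same bound on $p$, together with Lemma 2.1, gives the continuity. ∎

## 3. Global bifurcation analysis

In this section $N=0$ and $\alpha>0$ is fixed. The function $G(A,\omega,s)=F/A$ extends smoothly to $A=0$. We study

$$
\mathcal Z=\{(A,\omega,s):\ A\ge0,\ s\ge0,\ G(A,\omega,s)=0\}.
$$

Put $y=\lambda^2$ and $b=(\alpha+i)s/(1+\nu)$. Then $G(0,\omega,s)=\lim_{r\searrow0}ru'(r)$, where

$$
u''+\frac{u'}r=(y-bV)u,\qquad u=K_0(\lambda r)\ \text{ for }r\ge\rho. \tag{3.1}
$$

Equation (3.1) is $L_\sigma u=i\Omega u$. Hence the zeros of $G(0,\cdot,\cdot)$ with $s\ge0$ correspond exactly to the thresholds.

**Lemma 3.1 (a Bessel inequality).** *If $\operatorname{Re}w>0$ and $\operatorname{Im}w>0$, then $\operatorname{Im}\big(K_1(w)/K_0(w)\big)\le0$.*

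*Proof.* With the positive measure $d\varrho(a)=e^{-a}I_0(a)\,da$ we have

$$
e^wK_0(w)=\int_0^\infty\frac{e^{-wt}\,dt}{\sqrt{t(t+2)}}=\int_0^\infty\frac{d\varrho(a)}{w+a}.
$$

In particular $K_0(w)\ne0$. For $w=w_1+iw_2$, partial fractions give

$$
e^{2w_1}|K_0(w)|^2=\iint\frac{2(w_1+a)}{(w_1+a)^2+w_2^2}\;\frac{d\varrho(a)\,d\varrho(a')}{2w_1+a+a'} .
$$

This decreases in $w_2>0$. Since $K_0'=-K_1$, we have $\partial_{w_2}\log|K_0|=\operatorname{Im}(K_1/K_0)$, and the lemma follows. ∎

**Lemma 3.2 (transversality).** *At every threshold we have $s>0$ and $0<\alpha\omega<s/(1+\nu)$. The complex numbers $Q_\rho=\int_0^\rho u^2\,r\,dr$ and $Q_\infty=\int_0^\infty u^2\,r\,dr$ satisfy*

$$
Q_\infty\ne0,\qquad\operatorname{Re}(Q_\rho/Q_\infty)>0. \tag{3.2}
$$

*Moreover, the map $(\omega,s)\mapsto G(0,\omega,s)\in\mathbb C\cong\mathbb R^2$ has positive Jacobian there.*

*Proof.* At a threshold, $u$ is regular at the origin. Testing (3.1) with $\bar u$ gives

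$$
\int_0^\infty(|u'|^2+y|u|^2)\,r\,dr=b\int_0^\rho|u|^2\,r\,dr.
$$

If $s=0$, the imaginary part gives $\omega=0$. Then $y=\gamma>0$, which is impossible. Thus $s>0$ and $0<\operatorname{Im}y<\operatorname{Im}b$, which is the first assertion.

Put $x=b-y$, so that $\operatorname{Im}x>0$. Put $\beta=\arg b\in(0,\pi/2)$. Since $y=\gamma+i\omega(\alpha+i)$ with $\omega>0$,

$$
0<\arg y<\beta+\frac\pi2,\qquad\operatorname{Re}\frac yb=\operatorname{Re}\frac\gamma b>0. \tag{3.3}
$$

Testing (3.1) with $\bar u$ on $(\rho,\infty)$ shows that $u(\rho)\ne0$, and that $\zeta=-u'(\rho)/u(\rho)$ has positive imaginary part. We compute $\zeta$ from both sides of $r=\rho$. Inside, $u=u(0)J_0(\sqrt x\,r)$. If $j_n$ denotes the $n$-th positive zero of $J_0$, then

$$
\frac\zeta x=\sum_{n\ge1}\frac{2\rho}{j_n^2-\rho^2x},\qquad\frac\zeta\lambda=\frac{K_1(\lambda\rho)}{K_0(\lambda\rho)}.
$$

The first quotient has positive imaginary part. By Lemma 3.1, the second has nonpositive imaginary part. Taking all arguments in $(0,\pi)$, we obtain

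$$
0<\arg x<\arg\zeta\le\tfrac12\arg y. \tag{3.4}
$$

Next, $(r^2(u'^2+xu^2))'=2xru^2$ on $(0,\rho)$, and $(r^2(u'^2-yu^2))'=-2yru^2$ on $(\rho,\infty)$. Therefore

$$
Q_\rho=\frac{\rho^2u(\rho)^2}2\Big(1+\frac{\zeta^2}x\Big),\qquad Q_\infty=\frac{\rho^2u(\rho)^2}2\,\frac{b\,\zeta^2}{xy}\ne0,
$$

and so

$$
\frac{Q_\rho}{Q_\infty}=\frac yb+\frac{xy}{b\,\zeta^2}.
$$

The first term has positive real part by (3.3). The second has argument $\vartheta=\arg x+\arg y-\beta-2\arg\zeta$. By (3.3) and (3.4),

$$
-\frac\pi2<-\beta<\vartheta<\arg y-\beta<\frac\pi2 .
$$

This proves (3.2).

Finally, differentiate (3.1) in $\omega$ and in $s$, multiply by $ru$, and integrate. We get

$$
u(0)\,\partial_\omega G=-i(\alpha+i)\,Q_\infty,\qquad u(0)\,\partial_sG=\frac{\alpha+i}{1+\nu}\,Q_\rho .
$$

So the Jacobian $\operatorname{Im}(\overline{\partial_\omega G}\,\partial_sG)$ is a positive multiple of $\operatorname{Re}(\overline{Q_\infty}\,Q_\rho)>0$. ∎

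**Lemma 3.3 (thresholds).** *Theorem 1.1 (i) holds.*

*Proof.* By Lemma 3.2, thresholds are isolated, and those with bounded $\sigma$ form a compact set. So only finitely many lie in any bounded range of $\sigma$.

The spectrum of $L_\sigma$ in $\{\operatorname{Re}\mu>-\alpha\gamma\}$ is discrete, because $V$ is a relatively compact perturbation. If $L_\sigma u=\mu u$ and $\|u\|_2=1$, then

$$
\operatorname{Re}\mu+\alpha\big(\|\nabla u\|_2^2+\gamma\big)=\frac\sigma{1+\nu}\int V|u|^2,\qquad\operatorname{Im}\mu=\|\nabla u\|_2^2+\gamma. \tag{3.5}
$$

Thus the number of radial eigenvalues with $\operatorname{Re}\mu>0$, counted with multiplicity, is finite. It vanishes at $\sigma=0$ and can change only at thresholds.

The operator $L_\sigma$ is symmetric for the bilinear pairing $\int uv$. Since $Q_\infty\neq0$, each threshold eigenvalue is therefore algebraically simple, and

$$
\frac{d\mu}{d\sigma}=\frac{Q_\rho}{(1+\nu)\,Q_\infty}.
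$$

By (3.2), every crossing of the imaginary axis goes from left to right.

It remains to show that the number of unstable eigenvalues tends to infinity with $\sigma$. Let $k\in\mathbb C$ and $\tilde\lambda=(b-k^2)^{1/2}$. Matching $J_0(kr)$ with a multiple of $K_0(\tilde\lambda r)$ shows that $\mu=\sigma/(1+\nu)-(\alpha-i)(k^2+\gamma)$ is an eigenvalue if

$$
J_0(k\rho)-kJ_1(k\rho)\,\frac{K_0(\tilde\lambda\rho)}{\tilde\lambda K_1(\tilde\lambda\rho)}=0 .
$$

As $\sigma\to\infty$, the left side converges to $J_0(k\rho)$ locally uniformly in $k$. By Hurwitz's theorem, for each fixed $n$ there is a root tending to $j_n/\rho$. The corresponding eigenvalues are distinct, and their real parts tend to $+\infty$. ∎

Although $M$ takes values in a compact set, a sequence of solutions could lose compactness through a wall that moves to spatial infinity. The next lemma excludes this.

**Lemma 3.4 (a priori bound).** *At every point of $\mathcal Z$ we have $s>0$ and $0<\alpha\omega\le s/(1-|\nu|)$. For each $s_0>0$, the set $\mathcal Z\cap\{s\le s_0\}$ is compact.*

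*Proof.* By Lemma 3.2 we may assume $A>0$. Put $I=\int_0^\infty|z|^2\,r\,dr>0$. Since $j(0)=0$, (2.4) gives

$$
\alpha\omega I=s\int_0^\rho g\,|z|^2\,r\,dr. \tag{3.6}
$$

If $s=0$, then $\omega=0$. Integrating the second identity in (2.5) over $(0,\infty)$ then gives $\int_0^\infty W_0\,r\,dr=0$, contrary to (2.3). So $s>0$. By ODE uniqueness, $z$ does not vanish identically on $(0,\rho)$. The bounds on $\omega$ now follow from (3.6).

Let $s\le s_0$. Below, constants may depend on $s_0$ but not on the solution. By (3.6), $\omega I\le C$.

On $[0,\rho]$ we have $|p|\le Cr$. On $[\rho,\infty)$ we have $j\ge0$ by (2.4), so $E$ decreases to zero by (2.5). Hence $0\le E\le C$ there, and $|p|\le C$ everywhere. In particular $|z'|\le C$. Integrating $t|z(t)|^2$ over an interval $[r,r+c|z(r)|]$ yields

$$
r\,|z(r)|^3\le CI. \tag{3.7}
$$

Since $M_3\to1$, it follows that $M_3>0$ for $r>CI$. Consequently $1-M_3\le|z|^2$ for $r>CI$.

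The second identity in (2.5) gives $\int_\rho^\infty2W_\omega\,r\,dr\le\rho^2E(\rho)\le C$. By (2.3), $2W_\omega\ge\gamma|z|^2-2\omega(1-M_3)$. Therefore

$$
I\le C+C\omega\int_0^\infty(1-M_3)\,r\,dr\le C+C\omega I^2. \tag{3.8}
$$

We claim that $I$ is bounded. Suppose that $I\to\infty$ along a sequence. Then $\omega\to0$, while (3.8) gives $\omega I\ge c>0$. Hence $j(\rho)=\alpha\omega(I-O(1))$ is bounded away from zero.

The data at $r=\rho$ are bounded, so a subsequence converges locally uniformly on $[\rho,\infty)$ to a solution of (2.2) with $\omega=0$. This limit has $E\ge0$ and constant flux $j>0$. It satisfies $(r^2E)'=-2rW_0\le0$, so $r^2E\le C$ and $\int_\rho^\infty W_0\,r\,dr<\infty$. Choose $r_k\to\infty$ along which $r^2W_0\to0$. Then $z(r_k)\to0$ by (2.3), while $|q|^2=2r^2(E+W_0)$ stays bounded at $r_k$. Thus $j\le|z(r_k)||q(r_k)|\to0$, a contradiction.

So $I\le C$. By (3.7), $z\to0$ and $M_3\to1$ as $r\to\infty$, uniformly over all solutions. Since $z''$ is uniformly bounded on $(\rho,\infty)$, interpolation shows that $p=z'/M_3\to0$ uniformly as well. Lemma 2.1 (ii) now bounds $A$. ∎

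**Lemma 3.5 (global branches).** *Theorem 1.1 (ii) holds.*

*Proof.* Let $\mathcal Z_n$ be the component of $\mathcal Z$ that contains the $n$-th threshold. Suppose that it is compact. By the separation lemma of point-set topology, as in [18], it has a bounded, relatively open neighborhood $\mathcal O\subset[0,\infty)\times\mathbb R\times(0,\infty)$ whose relative boundary contains no zero of $G$. We can take $\overline{\mathcal O}\subset\{s>0\}$.

The Brouwer degree of $G(A,\cdot,\cdot)$ on the slice of $\mathcal O$ at $A$ is then independent of $A\ge0$. It vanishes for large $A$. At $A=0$ it equals the number of thresholds in $\mathcal O$, by Lemma 3.2, and this number is positive. This is a contradiction. Hence $\mathcal Z_n$ is not compact, and $s$ is unbounded on $\mathcal Z_n$ by Lemma 3.4.

By the implicit function theorem, near each threshold the set $\mathcal Z$ is a single arc parametrized by $A\in[0,\epsilon)$. It follows that $\mathcal Z_n\cap\{A>0\}$ is connected. Indeed, in any separation of this set each punctured arc lies on one side, and adding its endpoint to that side would separate $\mathcal Z_n$.

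The $s$-projection of $\mathcal Z_n\cap\{A>0\}$ is therefore an unbounded interval whose closure contains $\sigma_n/(1+\alpha^2)$. Lemma 2.3 maps this set continuously onto the required $\mathcal C_n$. ∎

## 4. Perturbation arguments

We begin with weak damping, for which we use the following known result. Let $0<\theta_0<\theta_1$ and $f\in C^1[0,\theta_1]$. Assume:

- **(H1)** $f$ vanishes at $0,\theta_0,\theta_1$, is negative on $(0,\theta_0)$ and positive on $(\theta_0,\theta_1)$, and $f'(0)<0<f'(\theta_0)$, $f'(\theta_1)\le0$.
- **(H2)** For each $\ell>1$, the function $\theta f'(\theta)-\ell f(\theta)$ has exactly one zero in $(0,\theta_1)$, and this zero lies in $(\theta_0,\theta_1)$.

By Lewin and Rota Nodari [12, Theorem 1], the equation $\Delta\Theta+f(\Theta)=0$ on $\mathbb R^2$ has at most one positive radial solution with $\|\Theta\|_\infty<\theta_1$ and $\Theta,\Theta'\to0$. The kernel of $\Delta+f'(\Theta)$ is spanned by $\partial_1\Theta$ and $\partial_2\Theta$. Such a solution exists, and is decreasing, if $\int_0^{\theta_1}f>0$; see [1] and [12, Section 2].

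**Lemma 4.1 (conservative droplet).** *Problem (1.3) has a unique decreasing solution $\Theta_0$ with values in $(0,\pi)$. Its linearization has no radial kernel, and $\cos\Theta_0(0)<2\omega_0/\kappa-1$.*

*Proof.* Take $f(\theta)=\kappa\sin\theta\,(c-\cos\theta)$ with $c=\omega_0/\kappa$. Then (H1) holds with $\theta_0=\arccos c$ and $\theta_1=\pi$, and $\int_0^\pi f=2\omega_0>0$. Moreover,

$$
\frac{\theta f'}f=\theta\cot\theta+\frac{\theta\sin\theta}{c-\cos\theta}.
$$

This is less than $1$ on $(0,\theta_0)$. On $(\theta_0,\pi)$ the first term decreases. The derivative of the second has the sign of

$$
\sin\theta\,(c-\cos\theta)-\theta\,(1-c\cos\theta),
$$

which is negative because $\sin\theta<\theta$ and $0<c-\cos\theta\le1-c\cos\theta$. So $\theta f'/f$ decreases strictly from $+\infty$ to $-\infty$ on $(\theta_0,\pi)$, and (H2) holds.

Finally, apply (2.5) with $\alpha=s=0$ and $\omega=h+\omega_0$. It gives $E(0)>0$, that is, $W_\omega<0$ at $r=0$. This is the stated inequality. ∎

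**Lemma 4.2 (continuation in the damping).** *Theorem 1.2 (i) holds.*

*Proof.* Fix $\omega=h+\omega_0$ and put $s=\alpha\tau$. At $\alpha=0$ we have $\lambda^2=\kappa-\omega_0>0$, so $F$ is a smooth function of $(A,\tau,\alpha)$ for small $|\alpha|$. At $\alpha=0$ it is real and independent of $\tau$. Hence

$$
\mathcal F(A,\tau,\alpha)=\big(\operatorname{Re}F,\ \alpha^{-1}\operatorname{Im}F\big)
$$

is smooth.

For $\alpha=0$, the solutions of Lemma 2.1 have the form $(z,M_3,p)=(\sin\Theta,\cos\Theta,\Theta')$. By Lemma 2.1 (ii), $\Theta_0$ corresponds to some $A_0>0$, and $F(A_0,\tau,0)=0$. The function $\partial_A\Theta$ is a nontrivial decaying solution of the linearized equation, and $\partial_AF=\lim_{r\searrow0}r\,\partial_A\Theta'$. If this limit vanished, $\partial_A\Theta$ would be regular at the origin and would lie in the radial kernel. So $\partial_AF\ne0$ by Lemma 4.1.

Now differentiate (2.4) in $\alpha$ at $(A_0,\tau,0)$:

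$$
q\operatorname{Im}\partial_\alpha z-z\operatorname{Im}\partial_\alpha q=\int_r^\infty(\omega-\tau g)\sin^2\Theta_0\;t\,dt .
$$

Here $q=O(r^2)$, and $\partial_\alpha z$ grows at most like a power of $|\log r|$. Letting $r\searrow0$ gives

$$
\sin\Theta_0(0)\;\mathcal F_2(A_0,\tau,0)=\int_0^\infty(\tau g-\omega)\sin^2\Theta_0\;r\,dr .
$$

The right side is affine in $\tau$ with positive slope. Its zero $\tau_0$ is the coefficient of $\alpha$ in (1.4).

Thus $\mathcal F(A_0,\tau_0,0)=0$, and $\partial\mathcal F/\partial(A,\tau)$ is triangular and invertible there. The implicit function theorem yields a smooth curve of zeros $(A(\alpha),\tau(\alpha))$. Then $\sigma=(1+\alpha^2)\alpha\tau(\alpha)$ satisfies (1.4). The remaining assertions follow from Lemmas 2.3 and 4.1. ∎

We turn to strong currents and fix $\alpha>0$ and $N\in\mathbb N_0$. For $\omega=s=0$ and $A>0$, the solution of Lemma 2.1 is $(\sin\Theta,\cos\Theta,\Theta')$. Here the real function $\Theta(r;A)$ tends to zero at infinity and solves the differential equation in (1.5) on $(0,\infty)$. The positivity argument below is an infinitesimal version of the monotone separation argument of Peletier and Serrin [16].

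**Lemma 4.3 (pinned wall).** *We have $\Theta'<0$ and $\psi:=\partial_A\Theta>0$ for all $r,A>0$. There is a unique $A_*>0$ with $\Theta(\rho;A_*)=\pi$. Consequently $\Theta_*=\Theta(\cdot\,;A_*)$ is the unique decreasing solution of (1.5).*

*Proof.* Regard $W=W_0\ge0$ as a function of $\Theta$, so that $W_\Theta=\sin\Theta\,(h+\kappa\cos\Theta)$. Put $\eta=-r\Theta'$. The function $P=\eta^2-2r^2W-N^2\sin^2\Theta$ satisfies $P'=-4rW$. Hence

$$
P(r)=4\int_r^\infty W\,t\,dt>0. \tag{4.1}
$$

So $\eta$ never vanishes, and it is positive because it is positive near infinity. Also $\eta^2\ge2r^2W$.

Let $\mathcal L=\partial_r^2+r^{-1}\partial_r-W_{\Theta\Theta}-N^2r^{-2}\cos2\Theta$. Then $\mathcal L\psi=0$, and scaling in $r$ gives $\mathcal L\eta=-2W_\Theta$. For $\chi=\psi/\eta$ this means $(r\eta^2\chi')'=2rW_\Theta\psi$. Setting $\Pi=-r\eta^2\chi'-2r^2W\chi$, we find

$$
\chi'=-\frac{\Pi+2r^2W\chi}{r\eta^2},\qquad
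\Pi'=\frac{2rW}{\eta^2}\,\Pi-4rW\Big(1-\frac{r^2W}{\eta^2}\Big)\chi. \tag{4.2}
$$

By Lemma 2.1, $\chi>0$ near infinity. Moreover, $|\Pi|\le r|\eta\psi'-\eta'\psi|+\eta|\psi|\to0$ as $r\to\infty$.

Suppose that $\chi$ had a largest zero $r_0>0$. By (4.2), the function $\Pi(r)\exp(-\int_{r_0}^r2tW\eta^{-2}dt)$ is nonincreasing on $(r_0,\infty)$. It tends to zero, so $\Pi\ge0$ there. Then $\chi'\le0$ on $(r_0,\infty)$, which is incompatible with $\chi(r_0)=0$. Hence $\psi>0$.

Clearly $\Theta(\rho;A)\to0$ as $A\to0$. It remains to show that $\Theta(\rho;A)\to\infty$ as $A\to\infty$. Fix a small $\delta_1>0$. If $\Theta\le\delta_1$ on $[R,\infty)$ with $R\ge\rho$, the equation and interpolation give $|\Theta'|\le C\delta_1$ there. Then $A\le C(R)$ by Lemma 2.1 (ii). Hence for large $A$ there is a radius $R_A$ with $\Theta(R_A)=\delta_1$, and $R_A\to\infty$.

If $P(R_A)\le1$, then $|\Theta'|\le C$ on $[R_A,\infty)$. The passage from $\delta_1$ to $\delta_1/2$ then contributes a fixed positive amount to (4.1). So in either case $P(R_A)\ge c>0$. It follows that $\eta\ge\sqrt c$ on $(0,R_A]$, and

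$$
\Theta(\rho;A)\ge\sqrt c\,\log(R_A/\rho)\to\infty .
$$

By Lemma 2.1 (ii), every decreasing solution of (1.5) belongs to the family $\Theta(\cdot\,;A)$. This gives uniqueness. ∎

Inside the contact we expect $M$ to be close to $-e_3$. Let $n\in C[0,\rho]$ satisfy $0\le n\le s^{-1/2}$. We freeze $M_3=-\sqrt{1-n}$ in the coefficients of (2.2), including $D$. With $a=(1-n)^{-1/2}$ we have $q=-raz'$, and $z$ solves the linear equation

$$
(ra\phi')'=r\Big(\frac{N^2}{ar^2}-D\Big)\phi\qquad\text{on }(0,\rho). \tag{4.3}
$$

Let $\mathcal H$ be the Hilbert space with norm

$$
\|\phi\|^2=\int_0^\rho\Big(|\phi'|^2+\Big(\frac{N^2}{r^2}+s\Big)|\phi|^2\Big)r\,dr .
$$

Define $k$ by $k^2=(\alpha+i)s/(1-\nu)$ and $\operatorname{Re}k>0$.

**Lemma 4.4 (boundary layer).** *Let $|\omega|\le1$ and let $s$ be large. Then (4.3) has a unique weak solution $\phi\in\mathcal H$ with $\phi(\rho)=1$. Its modulus is nondecreasing, and*

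$$
\Lambda:=\rho\,a(\rho)\,\phi'(\rho)=\rho k\,(1+o(1))\qquad\text{as }s\to\infty,
$$

*uniformly in $n$ and $\omega$. For fixed $s$, the map $(n,\omega)\mapsto(\phi,\Lambda)\in C[0,\rho]\times\mathbb C$ is continuous and has relatively compact image.*

*Proof.* Consider the symmetric bilinear form

$$
B(\phi,v)=\int_0^\rho\Big(a\phi'v'+\Big(\frac{N^2}{ar^2}-D\Big)\phi v\Big)r\,dr .
$$

Let $B_0$ be the same form with $a=1$ and $-D=k^2$. Since $a=1+O(s^{-1/2})$ and $-D=k^2+O(s^{1/2})$,

$$
|(B-B_0)(\phi,v)|\le Cs^{-1/2}\|\phi\|\,\|v\|.
$$

Since $\operatorname{Re}k^2=\alpha s/(1-\nu)$, we have $\operatorname{Re}B(\phi,\bar\phi)\ge c\|\phi\|^2$, and likewise for $B_0$. The Lax–Milgram theorem gives existence, uniqueness, and continuous dependence in $\mathcal H$.

We have $\Lambda=B(\phi,v)$ whenever $v(\rho)=1$. Taking $v=\bar\phi$ gives $\|\phi\|^2\le C|\Lambda|$. For $B_0$ the solution is $\phi_0=I_N(kr)/I_N(k\rho)$, with $\Lambda_0=\rho k(1+o(1))$ and $\|\phi_0\|^2\le C|\Lambda_0|$. Therefore

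$$
|\Lambda-\Lambda_0|=|(B-B_0)(\phi,\phi_0)|\le Cs^{-1/2}|\Lambda|^{1/2}|\Lambda_0|^{1/2},
$$

and $\Lambda/\Lambda_0\to1$.

Testing (4.3) with $\bar\phi$ on $(0,r)$ gives

$$
ra\operatorname{Re}(\bar\phi\phi')(r)\ge c\int_0^r\Big(|\phi'|^2+\frac{N^2}{t^2}|\phi|^2\Big)t\,dt .
$$

So $|\phi|$ is nondecreasing, and $|\phi|\le1$. If $N\ge1$, the integral is at least $|\phi(r)|^2$, which yields $|\phi(r)|\le(r/\rho)^{c'}$ for some $c'>0$. If $N=0$, integration of (4.3) yields $|\phi'|\le Csr$. In both cases the functions $\phi$ are equicontinuous at zero for fixed $s$. Away from zero they are equicontinuous by the bound in $\mathcal H$. The Arzelà–Ascoli theorem completes the proof. ∎

**Lemma 4.5 (matching).** *For large $\sigma$ there is a localized precessing state satisfying Theorem 1.3 (i) and (ii). If $N=0$, then in addition $z$ has no zeros, and $|p|\le C$ uniformly in $\sigma$.*

*Proof.* On $[\rho,\infty)$ the solution of Lemma 2.1 does not depend on $s$. Put $Z(A,\omega)=z(\rho)$. At $(A_*,0)$ we have $Z=0$, $M_3(\rho)=-1$, and $q(\rho)=q_*:=\rho\,\Theta_*'(\rho)<0$.

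By Lemma 4.3, $\partial_AZ=-\psi(\rho)$ is real and nonzero at this point. Differentiating (2.4) in $\omega$ at $r=\rho$ gives

$$
q_*\operatorname{Im}\partial_\omega Z=\alpha I_*,\qquad I_*:=\int_\rho^\infty\sin^2\Theta_*\;r\,dr>0 .
$$

So $Z$ is a local diffeomorphism into $\mathbb C$. We parametrize the nearby exterior solutions by $w=z(\rho)$ in a small closed disc $\mathbb D$ about zero. Write $\omega(w)$ for their frequency and $q_w$ for their value of $q(\rho)$.

On the closed convex set $\{n\in C[0,\rho]:0\le n\le s^{-1/2}\}\times\mathbb D$ define

$$
T(n,w)=\big(|z|^2,\,z(\rho)\big),\qquad z=-q_w\,\phi/\Lambda,
$$

where $\phi$ and $\Lambda$ correspond to $(n,\omega(w))$. Lemma 4.4 gives

$$
|z|\le Cs^{-1/2}\qquad\text{on }[0,\rho]. \tag{4.4}
$$

For large $s$, the map $T$ is thus a compact self-map. Schauder's theorem provides a fixed point.

At the fixed point, the functions $z$, $M_3=-\sqrt{1-|z|^2}$, and $q=-raz'$ solve (2.2) on $(0,\rho)$. They agree with the exterior solution at $r=\rho$, since $z(\rho)=w$ and $q(\rho)=q_w$.

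If $N=0$, then $q(0)=0$, and the solution is regular at the origin as in Lemma 2.3. Let $N\ge1$. Then $|z|\le Cr^{c'}$. In the variable $\log r$, the equations for $(z,q)$ are therefore an exponentially small perturbation, as $r\searrow0$, of a constant linear system with exponents $\pm N$. Hence $z,q=O(r^N)$. It follows that $m$ is Lipschitz, has bounded Laplacian, and solves (1.1) across the origin. Since $M$ runs from $-e_3$ to $e_3$, the degree has absolute value $N$.

By (4.4), $w\to0$, and so $(A,\omega)\to(A_*,0)$ as $s\to\infty$. Together with (4.4), this proves part (i).

Evaluating the flux at $r=\rho$ from both sides gives

$$
\alpha\omega\int_\rho^\infty|z|^2\,r\,dr=j(\rho)=|q_w|^2\,\frac{\operatorname{Im}\Lambda}{|\Lambda|^2}=(1+o(1))\,\rho\,\Theta_*'(\rho)^2\,\frac{\operatorname{Im}k}{|k|^2}.
$$

A direct computation shows that

$$
\frac{(\operatorname{Im}k)^2}{|k|^4}=\frac{(1-\nu)(\sqrt{1+\alpha^2}-\alpha)}{2\sigma}.
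$$

This proves (1.6), and in particular $\Omega>0$.

Now let $N=0$. On $[\rho,\infty)$ we have $j>0$, so $z\ne0$. On $[0,\rho]$ we have $|\phi|\ge|\phi(0)|$, and $\phi(0)\neq0$ by uniqueness for the initial value problem. So $z$ has no zeros.

Outside the contact, $p$ is uniformly bounded because $(A,\omega)\to(A_*,0)$. Inside, (4.4) gives $|q'|\le Cs^{1/2}r$. This bounds $p$ for $r\le2s^{-1/2}$. For larger $r$, the function $q$ varies by at most $Cr$ on $[r-s^{-1/2},r]$. Integrating $z'=M_3q/t$ over this interval and using (4.4) gives $|q(r)|\le Cr$. ∎

## 5. Determination of stability

**Lemma 5.1 (uniform state).** *Theorem 1.2 (ii) holds.*

*Proof.* Otherwise there are $\alpha\to0$, currents $\sigma=O(\alpha)$, and normalized eigenfunctions $u$ of $L_\sigma$ with $\operatorname{Re}\mu\ge0$. Identity (3.5) does not require radial symmetry. It bounds $\|\nabla u\|_2$ and $|\mu|$, and it gives $\int V|u|^2\ge c>0$. Along a subsequence we obtain a nonzero weak limit $u\in H^1(\mathbb R^2)$ with $-i(\Delta-\gamma)u=\mu u$. This is impossible, because $\Delta$ has no eigenfunctions in $L^2(\mathbb R^2)$. ∎

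Consider now the droplet of Lemma 4.5 with $N=0$. In the frame rotating with frequency $\Omega$, it is an equilibrium of (2.1) with the additional term $-\Omega J\mathbf z$.

Write a tangent perturbation as $\xi(x)\in\mathbb C$ in the frame $e(|x|)$. This frame is parallel in all directions of the plane. The covariant variations of $\mathbf z$, of $m_3$, and of $\Delta m+|\nabla m|^2m$ are, respectively,

$$
M_3\xi,\qquad-\operatorname{Re}(\bar z\xi),\qquad\Delta\xi+|p|^2\xi-p\operatorname{Re}(\bar p\xi).
$$

Hence the linearization is the real-linear operator

$$
\begin{aligned}
\mathcal A_\sigma\xi={}&(\alpha-i)\Big[\Delta\xi+|p|^2\xi-p\operatorname{Re}(\bar p\xi)-(h+\kappa M_3)M_3\xi+\kappa z\operatorname{Re}(\bar z\xi)\Big]\\
&+(\sigma g-i\Omega)M_3\xi+\frac{\sigma\nu V}{(1+\nu M_3)^2}\,z\operatorname{Re}(\bar z\xi).
\end{aligned}
$$

By rotational symmetry, $\xi^0_\sigma=iz$ lies in its kernel. We identify $\mathbb C$ with $\mathbb R^2$, write $J$ for the matrix of multiplication by $i$, and complexify. Then $\mathcal A_\sigma$ acts on $L^2(\mathbb R^2,\mathbb C^2)$ with domain $H^2$.

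**Lemma 5.2 (spectral stability).** *For large $\sigma$, zero is an algebraically simple eigenvalue of $\mathcal A_\sigma$, and the rest of the spectrum lies in the open left half-plane.*

*Proof.* By Lemma 4.5 and (4.4), $|p|$ and $\sigma V|z|^2$ are uniformly bounded. Therefore

$$
\mathcal A_\sigma=(\alpha-J)\Delta-\frac{\sigma V}{1-\nu}+\mathcal B_\sigma(x),
$$

with uniformly bounded matrices $\mathcal B_\sigma$. These tend to $-(\alpha-J)\gamma-\Omega J$ as $|x|\to\infty$, uniformly in $\sigma$. Thus the spectrum in $\{\operatorname{Re}\mu>-\alpha\gamma\}$ consists of isolated eigenvalues of finite multiplicity.

On $\{|x|>\rho\}$, the coefficients of $\mathcal A_\sigma$ converge uniformly to those of $(\alpha-J)\mathcal S$, where

$$
\mathcal S=\operatorname{diag}\Big(\Delta-W_{\Theta\Theta}(\Theta_*),\ \ \Delta+\Theta_*'^2-(h+\kappa\cos\Theta_*)\cos\Theta_*\Big).
$$

We equip $\mathcal S$ with Dirichlet conditions on $|x|=\rho$, so that it is self-adjoint.

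The two entries of $\mathcal S$ annihilate the positive functions $v=\psi$ and $v=\sin\Theta_*$, respectively. For each entry, minus its quadratic form equals $\int v^2|\nabla(f/v)|^2$ on test functions $f$. By Fatou's lemma it is at least this integral for $f\in H_0^1$. Hence $\mathcal S\le0$, and the kernel of each entry is contained in the span of $v$. Since $\psi(\rho)>0$ and $\sin\Theta_*(\rho)=0$,

$$
\ker\mathcal S=\operatorname{span}\{\xi^0\},\qquad\xi^0=(0,\sin\Theta_*). \tag{5.1}
$$

If we extend $\xi^0$ by zero to the contact, then $\xi_\sigma^0\to\xi^0$ in $L^2$.

Suppose that the lemma fails along a sequence $\sigma\to\infty$. Project an offending eigenvector, or generalized eigenvector, onto the orthogonal complement of $\xi_\sigma^0$. We obtain $\xi_\sigma$, $\mu_\sigma$, and $c_\sigma$ with

$$
\mathcal A_\sigma\xi_\sigma=\mu_\sigma\xi_\sigma+c_\sigma\xi_\sigma^0,\qquad\xi_\sigma\perp\xi_\sigma^0,\qquad\|\xi_\sigma\|_2=1,\qquad\operatorname{Re}\mu_\sigma\ge0. \tag{5.2}
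$$

Test (5.2) with $\xi_\sigma$. Since $J$ is skew-Hermitian, the real part is

$$
\operatorname{Re}\mu_\sigma+\alpha\|\nabla\xi_\sigma\|_2^2+\frac\sigma{1-\nu}\int V|\xi_\sigma|^2=\operatorname{Re}\langle\mathcal B_\sigma\xi_\sigma,\xi_\sigma\rangle\le-\frac{\alpha\gamma}2+C\int_{|x|<R}|\xi_\sigma|^2,
$$

with $R$ and $C$ independent of $\sigma$. So $\xi_\sigma$ is bounded in $H^1$, tends to zero in $L^2$ on the contact, and keeps a fixed positive mass in $\{|x|<R\}$. The real and imaginary parts together bound $\mu_\sigma$. To bound $c_\sigma$, test (5.2) with a fixed function in $C_c^\infty(\{|x|>\rho\})$ that is not orthogonal to $\xi^0$.

Along a subsequence we obtain a nonzero weak limit $\xi\in H_0^1(\{|x|>\rho\})$ with

$$
(\alpha-J)\mathcal S\xi=\mu\xi+c\,\xi^0,\qquad\xi\perp\xi^0,\qquad\operatorname{Re}\mu\ge0 .
$$

In particular $\xi$ is in the domain of $\mathcal S$. Testing with $\mathcal S\xi$ and taking real parts yields

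$$
\alpha\|\mathcal S\xi\|_2^2=(\operatorname{Re}\mu)\,\langle\xi,\mathcal S\xi\rangle\le0 .
$$

So $\mathcal S\xi=0$. By (5.1), this contradicts $0\ne\xi\perp\xi^0$. ∎

For nonlinear stability we use the following semilinear case of [17, Theorem 2.1]. Consider $\dot U+\mathsf AU=\mathsf F(U)$, where $\mathsf A:X_1\to X_0$ has maximal $L^\ell$-regularity, $1<\ell<\infty$, and $\mathsf F$ is $C^1$ from $Y=(X_0,X_1)_{1-1/\ell,\ell}$ to $X_0$. Let $U_*$ be an equilibrium, and assume:

- the equilibria near $U_*$ form a finite-dimensional $C^1$-manifold in $X_1$ whose tangent space is the kernel of the linearization;
- zero is a semisimple eigenvalue, and the remaining spectrum of $-\mathsf A+\mathsf F'(U_*)$ lies in the open left half-plane.

Then $U_*$ is stable in $Y$. Solutions starting near $U_*$ exist globally and converge exponentially in $Y$ to an equilibrium.

**Lemma 5.3 (nonlinear stability).** *Theorem 1.3 (iii) holds.*

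*Proof.* Fix a large $\sigma$. By Lemma 4.5, $M$ stays at a positive distance from $-e_3$. We may therefore use the chart $U=(m_1+im_2)/(1+m_3)$. In the rotating frame, (1.1) becomes

$$
\partial_tU=(\alpha-i)\Big(\Delta U-\frac{2\bar U\,\nabla U\cdot\nabla U}{1+|U|^2}-(h+\kappa m_3)U\Big)+(\sigma g-i\Omega)U,\qquad m_3=\frac{1-|U|^2}{1+|U|^2}.
$$

Take $X_0=L^2$, $X_1=H^2$, and $\ell=8$. Then $Y\subset H^{3/2}\subset W^{1,4}\cap L^\infty$, so the lower-order terms define a smooth map $Y\to L^2$. The operator $(\alpha-i)\Delta$ generates an analytic semigroup on a Hilbert space, which gives maximal regularity.

Let $U_*$ represent the droplet. The linearization at $U_*$ is conjugate to $\mathcal A_\sigma$ by a multiplier that belongs to $W^{2,\infty}$ together with its inverse. So Lemma 5.2 applies to it.

Since the kernel is one-dimensional, Lyapunov–Schmidt reduction places all nearby equilibria on a single curve. They therefore coincide with an arc of the circle $\{e^{i\theta}U_*\}$. The quoted theorem now applies. Transforming back to $m$ completes the proof. ∎

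## 6. Discussion and outlook

The states of Theorem 1.1 exist whenever the uniform state is radially unstable. Those of Theorem 1.2 exist below the first threshold, in agreement with the hysteresis described in [9]. In Theorem 1.3 the contact acts as an obstacle on which $m=-e_3$. The torque is then effective only in a layer of width $\sigma^{-1/2}$, and the flux through this layer determines the frequency.

Three questions remain open. First, we have not decided whether the sets $\mathcal C_n$ are distinct, or whether the droplets of Theorems 1.2 and 1.3 lie on $\mathcal C_1$. Second, we have proved stability of a precessing state only for $N=0$ and strong current. For weak damping, the formal analysis in [2, 9] predicts both stable and unstable branches. Third, the model (1.1) omits the Oersted field of the current. This field breaks the symmetry under rotations about $e_3$, so precessing states would have to be replaced by general periodic orbits.
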